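\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\IQ}}

\begin{document}

\title{Radical extensions without small generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $b>1$ be a divisor of $D$, and let $F$ be a number field of degree $D/b$.
By one application of the product formula we show that, for large primes $p$, every generator of
$L=F(p^{1/b})$ has height $\gg|\Delta_L|^{1/(Db)}$. This gives a short and self-contained proof, with a
larger exponent, of the theorem of Vaaler and Widmer on number fields without small generators.
\end{abstract}

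\maketitle

\section{Introduction}

Let $L\subset\Qbar$ be a number field of degree $D>1$ and discriminant $\Delta_L$, and write $H(\cdot)$ for the
absolute multiplicative Weil height (see \cite{BG}). Following Roy and Thunder \cite{RT}, we put
\begin{alignat*}1
\delta(L)=\min\{H(\alpha);\ L=\IQ(\alpha)\}.
\end{alignat*}
An inequality of Silverman \cite{Sil} gives $\delta(L)\gg|\Delta_L|^{1/(2D(D-1))}$, and Ruppert
\cite[Question 1]{Rupp} asked about the reverse inequality.

\begin{question}[Ruppert, 1998]\label{Ruppert}
Does $\delta(L)|\Delta_L|^{-1/(2D(D-1))}$ stay bounded as $L$ runs over the number fields of degree $D$?
\end{question}

Vaaler and Widmer \cite[Theorem 1.2]{VW} showed that it does not if $D$ is composite, by proving the following.

\begin{theorem}[Vaaler and Widmer]\label{thVW}
Write $b$ for the least prime factor of $D$, and let
\begin{alignat*}1
\gamma<\begin{cases}
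1/(D(b+1))&\text{if }b\leq 3,\\
1/(2D(b+1))+1/(Db^2(b+1))&\text{if }b>3.
\end{cases}
\end{alignat*}
Then $\delta(L)>|\Delta_L|^{\gamma}$ holds for infinitely many number fields $L$ of degree $D$.
\end{theorem}

In this note we give a direct proof of a stronger statement.

\begin{theorem}\label{thmain}
Let $b>1$ be any divisor of $D$, let $F$ be a number field of degree $D/b$, and let $\gamma<1/(Db)$.
Then for all sufficiently large primes $p$ the field $L=F(p^{1/b})$ has degree $D$ and satisfies
\begin{alignat*}1
\delta(L)>|\Delta_L|^{\gamma}.
\end{alignat*}
Infinitely many of these fields are distinct.
\end{theorem}

Both bounds for $\gamma$ in Theorem \ref{thVW} are at most $1/(D(b+1))$, which is less than $1/(Db)$. Hence Theorem
\ref{thVW} follows on taking, say, $F=\IQ(2^{b/D})$. As $1/D^2>1/(2D(D-1))$ for $D>2$, we also get a negative answer to
Question \ref{Ruppert} for every $D>2$. This removes the hypothesis from \cite[Theorem 1.3]{VW}, as was first done by
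Dubickas \cite{Dub}.

Let us compare our argument with the earlier ones. The proof in \cite{VW} shows that there are too few numbers of small height to
generate all fields of small discriminant. It rests on counting theorems of Datskovsky and Wright, of Ellenberg and
Venkatesh, and of Schmidt. The simplest previous proof that we know is due to Widmer
\cite[Theorem 2 and Proposition 1]{Wab}. He obtains the exponent $1/(2D(b-1))$ by quoting the relative form of
Silverman's inequality \cite[Theorem 2]{Sil}. The work then lies in that inequality, which is proved by means of relative
discriminants of ideals and Hadamard's inequality (see \cite[Section 2]{WN}). We use no counting, no
relative discriminants, and no known lower bound for the height. We write down one non-zero element of $F$, estimate it by the
triangle inequality, and apply the product formula. The argument is the same for all $b$. It is tailored to the fields
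$F(p^{1/b})$; for statements about almost all, or all, extensions of $F$ of degree $b$ see \cite[Corollary 4.1]{VW} and \cite[Proposition 1]{Wab}.

The idea of fixing a subfield $F$ of index $b$ comes from \cite{VW}, and radical extensions of $F$ occur in \cite{Wab}.
Closest to our method is that of Dubickas \cite[Theorem 1]{Dub}, who obtains the exponent $(D+1)/(2D^2(D-1))$ for fields $\IQ(p^{1/D})$
of odd degree. He isolates one coordinate of $\alpha$ or $1/\alpha$ in the power basis by a linear combination of
conjugates, and then bounds its denominator. Bhargava and Vemulapalli \cite[Section 5]{BV} have a relative version for $b=3$.
In place of $\alpha^{\pm1}$ we use the coefficients of $f(x)/(x-\alpha)$, where $f$ is the minimal polynomial of $\alpha$ over $F$.
These numbers are familiar from Euler's formula for the dual basis, and from the ring attached to a binary form \cite{BM}.
Inserting a gain at one prime into the product formula is a standard device; see, e.g., \cite{AD}.
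The exponent $1/(Db)$ is in \cite{Wab} for $b=2$ and in \cite{Dub,BV} for $b=3$, and Dubickas \cite{Dub} has the exponent $1/D^2$ for
\emph{integral} generators. We have not found Theorem \ref{thmain} in the literature for $b>3$.

The proof of Theorem \ref{thmain} occupies Sections \ref{radical} and \ref{height}. Section \ref{cluster} is a complement,
which shows in particular that the exponent $1/(Db)$ is exact for our fields. Constants implied by $\ll$, $\gg$ and $\asymp$
depend at most on $D$ and $F$.

\section{Radical extensions: degree and discriminant}\label{radical}

From now on $b>1$, $F$ is a number field of degree $m$, and $D=mb$. Let $p$ be a prime not dividing $\Delta_F$, and set
\begin{alignat*}1
\theta=p^{1/b},\qquad L=F(\theta).
\end{alignat*}

\begin{lemma}\label{disc}
We have $[L:\IQ]=D$ and $|\Delta_L|\ll p^{m(b-1)}$.
\end{lemma}

\begin{proof}
Since $p$ is unramified in $F$, the polynomial $x^b-p$ is Eisenstein at any prime of $F$ above $p$. Thus $[L:F]=b$.
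If $\omega_1,\ldots,\omega_m$ is an integral basis of $F$, then the algebraic integers $\omega_i\theta^k$ with $0\leq k<b$
form a basis of $L$ over $\IQ$. So $|\Delta_L|$ is at most the squared modulus of the determinant of their conjugates.
The conjugates of $\omega_i\theta^k$ are $\ll p^{k/b}$ in modulus, whence
$|\Delta_L|\ll\prod_{k=0}^{b-1}p^{2mk/b}=p^{m(b-1)}$.
\end{proof}

\section{A lower bound for the delta-invariant}\label{height}

For each place $v$ of $F$ let $|\cdot|_v$ be the representative that restricts to a standard absolute value on $\IQ$,
and fix an extension of it to $\Qbar$. The weights $n_v=[F_v:\IQ_v]/m$ add up to $1$ above each place of $\IQ$.
If $\alpha$ has degree $b$ over $F$, with conjugates $\alpha_1,\ldots,\alpha_b$, then
\begin{alignat}1\label{defH}
H(\alpha)^b=\prod_v M_v^{n_v},\qquad\text{where }M_v=\prod_{j=1}^b\max\{1,|\alpha_j|_v\}.
\end{alignat}
This is the definition of the height, with the places of $F(\alpha)$ grouped according to the place of $F$ below them.
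For finite $v$, Gauss's lemma \cite[Lemma 1.6.3]{BG} says that the largest absolute value of a coefficient is multiplicative
on polynomials. Applied to $\prod_j(x-\alpha_j)\in F[x]$, it shows that
\begin{alignat}1\label{Gauss}
M_v\in|F^\times|_v\qquad\text{for all finite }v.
\end{alignat}

\begin{proposition}\label{key}
If $L=F(\alpha)$, then $H(\alpha)\geq\frac14\,p^{(b-1)/b^2}$.
\end{proposition}

\begin{proof}
Let $(\theta_1,\alpha_1),\ldots,(\theta_b,\alpha_b)$ be the images of $(\theta,\alpha)$ under the $F$-embeddings of $L$
into $\Qbar$, and put
\begin{alignat*}1
g(x)=\sum_{i=1}^b\theta_i\prod_{j\neq i}(x-\alpha_j).
\end{alignat*}
Every automorphism of $\Qbar$ over $F$ permutes these pairs, so $g\in F[x]$. The $\alpha_j$ are distinct, so
$g(\alpha_1)\neq0$. Hence $g$ has a non-zero coefficient $t\in F$.

Now $t$ is a sum of at most $b2^{b-1}\leq4^b$ terms, each equal to $\pm\theta_i$ times a product of distinct $\alpha_j$.
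At any place $v$ such a term has absolute value at most $|p|_v^{1/b}M_v$. We claim that
\begin{alignat}1\label{local}
|t|_v\leq\begin{cases}
4^bp^{1/b}M_v&\text{if }v\mid\infty,\\
p^{-1}M_v&\text{if }v\mid p,\\
M_v&\text{otherwise.}
\end{cases}
\end{alignat}
The first case is the triangle inequality, and the last is the ultrametric inequality. If $v\mid p$, the ultrametric
inequality gives $|t|_v<M_v$. By (\ref{Gauss}) both sides lie in $|F^\times|_v$, and this group consists of the integer powers of $p$
because $p$ is unramified in $F$. So they differ by a factor of at least $p$, which proves (\ref{local}).

The product formula, together with (\ref{local}) and (\ref{defH}), yields
\begin{alignat*}1
1=\prod_v|t|_v^{n_v}\leq4^bp^{1/b-1}H(\alpha)^b,
\end{alignat*}
and this is the assertion.
\end{proof}

To deduce Theorem \ref{thmain} we may assume $\gamma\geq0$. A generator of $L$ over $\IQ$ also generates $L$ over $F$, so
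Proposition \ref{key} and Lemma \ref{disc} give
\begin{alignat*}1
\delta(L)\geq\tfrac14\,p^{(b-1)/b^2}\qquad\text{and}\qquad|\Delta_L|^\gamma\ll p^{\gamma m(b-1)}.
\end{alignat*}
The hypothesis $\gamma<1/(Db)$ means that $\gamma m(b-1)<(b-1)/b^2$. Hence $\delta(L)>|\Delta_L|^\gamma$ for all large $p$.
As $\delta(L)$ tends to infinity with $p$, infinitely many different fields occur. This completes the proof of Theorem \ref{thmain},
and thus of Theorem \ref{thVW}.

\section{Cluster points}\label{cluster}

Call $\eta$ a cluster point in degree $D$ if $\log\delta(L)/\log|\Delta_L|$ tends to $\eta$ along some sequence of distinct
fields of degree $D$. The problem of finding such points was raised in \cite[Section 5]{VW}, and Widmer \cite{Wab} showed
that $1/(2D(b-1))$ is one for each divisor $b>1$ of $D$. He used the radicals $(p/q)^{1/b}$ of Ruppert and Masser, with primes $p$
and $q$ of the same size. If we let their sizes differ, the argument above produces a whole interval.

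\begin{proposition}\label{interval}
For each divisor $b>1$ of $D$, every $\eta$ with $1/(2D(b-1))\leq\eta\leq1/(Db)$ is a cluster point in degree $D$.
\end{proposition}

\begin{proof}
Let $F$ and $p$ be as before, and let $q<p$ be either $1$ or a prime not dividing $\Delta_F$. We now take
$\theta=(p/q)^{1/b}>1$ and $L=F(\theta)$. Again $L$ has degree $D$ by Eisenstein's criterion. We claim that
\begin{alignat}1\label{exact}
|\Delta_L|\asymp(pq)^{m(b-1)}\qquad\text{and}\qquad\delta(L)^b\asymp p^{1-1/b}q^{1/b}.
\end{alignat}

The upper bound for $|\Delta_L|$ follows as in Lemma \ref{disc}, using the algebraic integers $\omega_i$ and $q\omega_i\theta^k$
with $1\leq k<b$. Every prime of $L$ dividing $pq$ has ramification index $e\geq b$, and it divides the different at least $e-1\geq e(1-1/b)$
times. Taking norms gives the lower bound.

Next we repeat the proof of Proposition \ref{key}. In the first case of (\ref{local}) the factor $p^{1/b}$ becomes $(p/q)^{1/b}$.
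The other two cases are unchanged: if $v\mid q$, then $|t|_v/M_v$ is an integer power of $q$ not exceeding $q^{1/b}$, and so it is at most $1$.
Therefore $\delta(L)^b\geq4^{-b}p^{1-1/b}q^{1/b}$.

For the reverse inequality we translate by an integer, as in \cite[Section 3]{BV}. The number $\beta=\theta-\lfloor\theta\rfloor$
has minimal polynomial $q(x+\lfloor\theta\rfloor)^b-p$. One root lies in $(0,1)$ and the others have modulus at most $2\theta$, so
\begin{alignat*}1
H(\beta)^b\leq q(2\theta)^{b-1}=2^{b-1}p^{1-1/b}q^{1/b}.
\end{alignat*}
Fix $\omega$ with $F=\IQ(\omega)$. Two distinct embeddings of $L=\IQ(\beta,\omega)$ agree on $\beta+n\omega$ for at most one integer $n$.
Hence $L=\IQ(\beta+n\omega)$ for some $0\leq n\leq D^2$, and $\delta(L)\leq2H(\beta)H(n\omega)\ll H(\beta)$. This proves (\ref{exact}).

Finally, let $0\leq s\leq1$. If $s=0$, take $q=1$ and let $p\to\infty$. Otherwise let $q\to\infty$, and use Bertrand's postulate
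to choose $q^{1/s}<p\leq2q^{1/s}$. In both cases $\log q/\log p\to s$, and (\ref{exact}) gives $|\Delta_L|\to\infty$ and
\begin{alignat*}1
\frac{\log\delta(L)}{\log|\Delta_L|}\longrightarrow\frac{b-1+s}{Db(b-1)(1+s)}.
\end{alignat*}
The limit is continuous in $s$. It equals $1/(Db)$ at $s=0$ and $1/(2D(b-1))$ at $s=1$.
\end{proof}

The case $q=1$ of (\ref{exact}) shows that Theorem \ref{thmain} fails for every $\gamma>1/(Db)$.
For $D=3$ the interval in Proposition \ref{interval} is $[1/12,1/9]$. There is no smaller cluster point, by Silverman's inequality.
By \cite[Theorem 5]{BV} there is no larger one either, provided the Dedekind zeta-functions of cubic fields have a common zero-free
half-plane $\Re(z)>\sigma$ with $\sigma<1$.

\end{document}
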